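\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\e}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\T}{\Theta}
\newcommand{\n}{\nabla}
\newcommand{\fr}[2]{\frac{#1}{#2}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\vol}{vol}
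\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A sharp criterion for isoperimetry of time slices]{A sharp Sobolev criterion for the isoperimetric inequality in generalized Robertson-Walker spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the isoperimetric inequality, with an optimal remainder term, in generalized Robertson-Walker spaces whose warping factor is controlled by the Sobolev constant of the fibre. This hypothesis is weaker than the null convergence condition, involves no curvature bound for the fibre, and its constant is the best possible for every fibre.
\end{abstract}

\maketitle

\section{Introduction}

In a simply connected space form, geodesic balls have the least boundary area among all domains of the same volume. Thus
\[\abs{\partial\Omega}\geq \varphi(\abs{\Omega}),\]
where $\varphi$ expresses the boundary area of a ball through its volume. Guan, Li and Wang \cite{GLW} proved an inequality of this form for graphs in Riemannian warped products, under assumptions which include a lower Ricci bound for the fibre. In Lorentzian signature area is to be maximized and the inequality is reversed. Such inequalities are known for cones in Minkowski space \cite{BE}, where optimal stability estimates were found recently \cite{LP}, for some Friedmann-Robertson-Walker spaces \cite{ACKW} and, in a form which involves the time separation, under timelike Ricci bounds \cite{CM}. The work closest to the present one is that of Lambert and Scheuer \cite{LS}, whose setting we now recall.

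Let $(\cS_0,\hat g)$ be a closed connected Riemannian manifold of dimension $n\geq2$, let $-\infty<a<b\leq\infty$ and let $\vt\in C^\infty([a,b))$ be positive. The associated \emph{generalized Robertson-Walker space} is
\[N=(a,b)\times\cS_0,\qquad \bar g=-dr^2+\vt^2(r)\hat g.\]
An \emph{achronal graph} $\Si\subset N$ is the graph of a Lipschitz function $\rho\colon\cS_0\to(a,b)$ with $\abs{\n\rho}_{\hat g}\leq\vt(\rho)$. Every compact, connected, achronal and spacelike hypersurface is of this form \cite[Sec.~2]{LS}. Let $\hat\Si$ be the region between $\{a\}\times\cS_0$ and $\Si$, and define $\varphi$ by requiring $\varphi(\vol(\hat \Si))=\abs{\Si}$ on time slices. By means of a locally constrained mean curvature flow, Lambert and Scheuer proved
\begin{equation}\label{Iso}
\varphi(\vol(\hat\Si))\geq\abs{\Si}
\end{equation}
for smooth spacelike graphs, provided $N$ satisfies the \emph{null convergence condition}. By the curvature formulas for warped products \cite[p.~211]{ON}, this condition says
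\begin{equation}\label{NCC}
\Rc_{\hat g}\geq(n-1)(\vt\vt''-\vt'^2)\hat g.
\end{equation}
As soon as the fibre has one direction of non-positive Ricci curvature, \eqref{NCC} forces $\log\vt$ to be concave, and then \eqref{Iso} is a consequence of Jensen's inequality.

The purpose of this paper is to determine, for an arbitrary fibre, the exact upper bound on $\vt\vt''-\vt'^2$ which guarantees \eqref{Iso}. Let $\mu$ be the volume measure of $\hat g$, normalized to have total mass one. We call \emph{Sobolev constant} of the fibre the largest number $\cK$ such that for all $f\in C^\infty(\cS_0)$
\begin{equation}\label{Sob}
\begin{aligned}
\fr{n(n-2)}{4}\,\cK\Big(\|f\|^2_{L^{2n/(n-2)}(\mu)}-\|f\|^2_{L^2(\mu)}\Big)&\leq\int\abs{\n f}^2\,d\mu&&\text{if }n\geq3,\\
\cK\Big(\log\int e^{2f}\,d\mu-2\int f\,d\mu\Big)&\leq\int\abs{\n f}^2\,d\mu&&\text{if }n=2.
\end{aligned}
\end{equation}
It is positive for every fibre and equals $1$ for the unit sphere. Our result is the following.

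\begin{thm}\label{main}
Let $n\geq2$ and let $N^{n+1}$ be a generalized Robertson-Walker space such that, for some constant $K$,
\begin{equation}\label{Hyp}
\vt\vt''-\vt'^2\leq K,\qquad 0\leq K\leq\cK.
\end{equation}
Then every achronal graph $\Si\subset N$ satisfies
\begin{equation}\label{Main}
\varphi(\vol(\hat\Si))-\abs{\Si}\geq\fr12\Big(1-\fr{K}{\cK}\Big)\int_{\cS_0}\vt^{n-2}(\rho)\abs{\n\rho}^2_{\hat g}\,d\omega_{\hat g}.
\end{equation}
In particular \eqref{Iso} holds. Moreover:
\begin{enumerate}[(i)]
\item If $K<\cK$, the time slices are the only graphs with equality in \eqref{Iso}.
\item For an arbitrary fibre and $K>0$ let $\vt=\sqrt K\cosh r$ on $(0,\infty)$, so that $\vt\vt''-\vt'^2=K$. If $K\leq\cK$, the constant in \eqref{Main} cannot be increased. If $K>\cK$, then \eqref{Iso} fails for some smooth spacelike graph.
\end{enumerate}
\end{thm}

Hence \eqref{Iso} holds for all warping factors with $\vt\vt''-\vt'^2\leq K$ if and only if $K\leq\cK$. The proof uses \eqref{Hyp} only on the range of $\rho$.

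The null convergence condition implies \eqref{Hyp}, since $\Rc_{\hat g}\geq(n-1)K\hat g$ with $K>0$ gives $\cK\geq K$. For $n\geq3$ this is a theorem of Ilias \cite{Il}. For $n=2$ it follows from the inequalities $\fr{2K}{q-2}(\|f\|_q^2-\|f\|_2^2)\leq\|\n f\|_2^2$, $q>2$, of \cite{BV}, applied to $1+2f/q$ with $q\to\infty$. So Theorem \ref{main} contains the inequality of \cite[Thm.~1.1]{LS} and its rigidity statement under the strict null convergence condition. For $n\geq3$ the same Ricci bound even gives $\cK>K$ unless the fibre is a round sphere \cite{NV}, so that under \eqref{NCC} the remainder in \eqref{Main} is present for all other fibres. We do not study the equality cases for $K=\cK$; under \eqref{NCC} the smooth spacelike ones are umbilic by \cite{LS}.

On the other hand, \eqref{Hyp} allows $K>0$ for flat and for negatively curved fibres. If $n\geq3$ and $\hat g$ minimizes the Yamabe functional in its conformal class and has scalar curvature $S$, then $\cK\geq S/(n(n-1))$, so the \emph{trace} of \eqref{NCC} already implies \eqref{Iso}. An explicit Yamabe minimizer is $\bbS^1(1/\sqrt{n-2})\times\bbS^{n-1}$, see \cite{Sch,Fr}. For this fibre \eqref{NCC} demands $\vt\vt''-\vt'^2\leq0$, while the true threshold is $\cK=(n-2)/n$; the upper bound comes from Lemma \ref{Fibre}.

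The flow of \cite{LS} needs \eqref{NCC} for the monotonicity of area, and we argue differently. For $\vt=\cosh$ we enlarge the fibre until equality first occurs on a graph which is not a slice. Translating this graph in conformal time, we find in Section \ref{Ev} that the fibre must have a small first eigenvalue. The Sobolev inequality supplies the compactness, see Section \ref{Est}. Section \ref{Comp} reduces all other warping factors to $\cosh$. Following a critical hypersurface along a conformal flow is an idea from the theory of conformal volume \cite{LY,EI}, and the reduction to extremal warping factors is in the spirit of the localization technique in convexity \cite{FG}.

\section{Conventions and some geometry of graphs}\label{Def}

\subsection*{Basic notation}
Integrals without a measure are taken with respect to $\mu$, and $\bar w=\int w$. The gradient on the fibre is $\n$ and the first positive eigenvalue of its Laplacian is $\la_1$. We write $x_\pm=\max(\pm x,0)$. Replacing $\hat g$ by $c\hat g$ leaves $\mu$ unchanged and divides $\cK$ and $\la_1$ by $c$.

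\subsection*{Area and volume}
We describe a graph by the function $w=\int_a^\rho\vt^n\,dr$, and the spacetime by its \emph{profile} $\phi$, defined by $\phi(w)=\vt^n(\rho)$. Up to the common factor $\abs{\cS_0}$, the quantities $\vol(\hat\Si)$, $\varphi(\vol(\hat\Si))$ and $\abs\Si$ are $\bar w$, $\phi(\bar w)$ and
\begin{equation}\label{Area}
\cA_\phi(w)=\int\sqrt{\phi(w)^2-\phi(w)^{-2/n}\abs{\n w}^2}.
\end{equation}
For any positive continuous function $\phi$ on an interval, we call a Lipschitz function $w$ \emph{admissible} if $\abs{\n w}\leq\phi(w)^{1+1/n}$, and we call $\phi$ \emph{isoperimetric} if $\cA_\phi(w)\leq\phi(\bar w)$ for all admissible $w$. This property is invariant under translations and reflections of the variable, and under the scaling
\begin{equation}\label{Scaling}
\phi\mapsto c^n\phi(c^{-n-1}\,\cdot\,),\qquad w\mapsto c^{n+1}w.
\end{equation}
If $\phi$ is increased, then $w$ stays admissible and $\cA_\phi(w)$ does not decrease.

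The \emph{conformal time} $\tau$ is defined by $d\tau=\phi^{-1-1/n}dw$, and we regard $y=\phi^{-1/n}=1/\vt$ as a function of $\tau$. A graph is then given by a function $\tau$ on $\cS_0$ with $\abs{\n\tau}\leq1$, and
\[\cA_\phi(w)=\int y(\tau)^{-n}v,\qquad v=\sqrt{1-\abs{\n\tau}^2},\qquad dw=y^{-n-1}d\tau.\]
Differentiating each function with respect to its own variable, we have
\begin{equation}\label{y}
y'=-\fr{\phi'}{n},\qquad y''=-(\vt\vt''-\vt'^2)\,y.
\end{equation}

The \emph{de Sitter profile} $\Phi\colon\bbR\to[1,\infty)$ belongs to $\vt=\cosh r$, or $y=\cos\tau$. It is the even convex function given by
\[\Phi(w)=\cosh^nr=\cos^{-n}\tau,\qquad w=\int_0^r\cosh^nx\,dx=F(\tau):=\int_0^\tau\cos^{-n-1}x\,dx,\]
where $r\in\bbR$ and $\abs\tau<\pi/2$. It satisfies
\[\Phi'=n\tanh r,\qquad \Phi''=n\Phi^{-1-2/n}.\]

\begin{lemma}\label{Blowup}
Let $\tau_i\colon\cS_0\to(-\pi/2,\pi/2)$ be uniformly Lipschitz and uniformly bounded away from $-\pi/2$. If $\max\tau_i\to\pi/2$, then $\int F(\tau_i)\to\infty$.
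\end{lemma}

\begin{proof}
Let $\max\tau_i=\pi/2-\delta_i$ be attained at $x_i$. Then
\[F(\tau_i)\geq c(\pi/2-\tau_i)^{-n}-C\geq c\big(\delta_i+C\dist(x_i,\cdot)\big)^{-n}-C,\]
and the integral of the right hand side diverges logarithmically as $\delta_i\to0$.
\end{proof}

\subsection*{The Sobolev constant}
For a convex function $\psi$ put
\[D_\psi(x,x_0)=\int_{x_0}^x(x-t)\psi''(t)\,dt,\qquad\text{so that}\qquad\int D_\psi(w,\bar w)=\int\psi(w)-\psi(\bar w).\]
Let $\Psi''(x)=x^{-1-2/n}$ on $(0,\infty)$. The substitution $w=f^{2n/(n-2)}$, or $w=e^{2f}$ if $n=2$, shows that $\cK$ is the best constant in
\begin{equation}\label{Sob2}
2n\cK\int D_\Psi(w,\bar w)\leq\int\Psi''(w)\abs{\n w}^2
\end{equation}
for positive smooth, or equivalently positive Lipschitz, functions $w$.

\begin{lemma}\label{Fibre}
We have $0<n\cK\leq\la_1$ and $\diam\cS_0\leq\pi/\sqrt{\cK}$.
\end{lemma}

\begin{proof}
Linearizing \eqref{Sob2} at $w=1$ gives $n\cK\leq\la_1$. For $n\geq3$ the positivity of $\cK$ is the tight Sobolev inequality \cite[Sec.~6.2]{BGL}, and the diameter bound is the theorem of Bakry and Ledoux \cite{BL}.

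Let $n=2$. Positivity follows from Trudinger's inequality $\int\exp(cf^2/\|\n f\|_2^2)\leq C$ for $\bar f=0$: if $\|\n f\|_2\geq1$ use $2f\leq cf^2/\|\n f\|_2^2+\|\n f\|_2^2/c$, and otherwise use $e^{2f}\leq1+2f+2f^2e^{2\abs f}$. For the diameter we adapt the argument of \cite{BL}. Scale to $\cK=1$. We claim that
\begin{equation}\label{BLclaim}
\abs{\n f}\leq1\ \text{ and }\ \int\sin f<0\qquad\Longrightarrow\qquad\max\sin f<1.
\end{equation}
For $0\leq s<1$ put $z=1-s\sin f$ and
\[P(s)=(1-s^2)\int z^{-2},\qquad \gamma(s)=\int(z^{-1}-1-\log z)+\fr12\log(1-s^2).\]
Then $s\gamma'=(P-1)/(1-s^2)$, $\gamma(0)=0$ and $\gamma'(0)=2\int\sin f<0$. Since $\abs{\n z}^2\leq s^2-(1-z)^2$, inequality \eqref{Sob} for $-\log z$ yields
\[\log P+P-1\leq2\gamma.\]
Hence $\gamma$ stays negative and decreases, and $P\leq1-c$ for $s\geq1/2$. It follows that $\gamma\to-\infty$ and so $P\to0$ as $s\to1$. If $\sin f(x_0)=1$, then $z\leq1-s+\dist(x_0,\cdot)^2/2$, which gives $P\geq c>0$. This proves \eqref{BLclaim}.

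Suppose that $d=\dist(x_0,\cdot)$ has maximum $\ell>\pi$. For $\pi/\ell\leq\be\leq1$ the function $\sin(\be d-\pi/2)$ takes both values $\pm1$. By \eqref{BLclaim} for $\pm(\be d-\pi/2)$ we get $\int\cos(\be d)=0$. This integral is analytic in $\be$ and equals $1$ at $\be=0$, a contradiction.
\end{proof}

\section{Evolution equations}\label{Ev}

In this section we assume that $\Phi$ is isoperimetric and that equality is attained by a graph $\Si$ with non-constant conformal time $\tau$. The aim is to deduce $\la_1\leq n$. After a reflection, $w=F(\tau)$ satisfies $\bar w\geq0$. Put
\[\eta=\fr{\Phi'(\bar w)}{n}\in[0,1),\qquad\T=\tan\tau,\qquad u=\fr{1}{v\cos\tau},\qquad\int_\Si f:=\int fv\cos^{-n}\tau.\]
Here $u$ is the support function. If $\Si$ is smooth and spacelike, it has constant mean curvature $n\eta$. The following weak form of this fact requires no regularity theory.

\begin{lemma}\label{EL}
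We have $v>0$ almost everywhere and $\int_\Si u^2<\infty$. Every non-increasing $C^1$-function $\xi$ on the range of $\T$ satisfies
\begin{equation}\label{EL1}
-\int_\Si\xi'(\T)(u^2-1-\T^2)\leq n\int_\Si\xi(\T)(\eta u-\T).
\end{equation}
In particular $\int_\Si\T=\eta\int_\Si u$. If $u$ is bounded, equality holds in \eqref{EL1} for all $\xi\in C^1$.
\end{lemma}

\begin{proof}
For small $\e>0$ the function $\tau_\e=\tau+\e\xi(\T)$ satisfies $\abs{\n\tau_\e}\leq\abs{\n\tau}$, so that $v_\e\geq v$. Where $v>0$,
\[\fr{v_\e-v}{\e}\to-\fr{\xi'(\T)}{\cos^2\tau}\Big(\fr1v-v\Big)=-\xi'(\T)(u^2-1-\T^2)\,v,\]
and the limit is $+\infty$ where $v=0$ and $\xi'(\T)<0$. The variation of the weight $\cos^{-n}\tau$ contributes $n\int_\Si\xi\T$ to the derivative of the area, while $\Phi(\int F(\tau_\e))$ has derivative $n\eta\int\xi\cos^{-n-1}\tau$. Since $\Phi$ is isoperimetric and equality holds at $\e=0$, Fatou's lemma gives the first two claims for $\xi(\T)=-\T$, and then \eqref{EL1} in general. The choice $\xi=\pm1$ gives the identity. If $u$ is bounded, then $\abs{\n\tau}$ is bounded away from $1$, and $\tau_\e$ is a competitor for every $\xi$ and both signs of $\e$.
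\end{proof}

\begin{lemma}\label{Rigid}
If $u=\eta\T+\be$ almost everywhere for a constant $\be$, then $\la_1\leq n$.
\end{lemma}

\begin{proof}
We have $1/v=\eta\sin\tau+\be\cos\tau$. The function $X=\be\sin\tau-\eta\cos\tau$ therefore has gradient $\n\tau/v$ and is not constant. Equality in \eqref{EL1} for $\xi=f(\tau)\cos^n\tau$ reads
\[\int f'(\tau)\Big(\fr1v-v\Big)=n\int f(\tau)\,\fr{v^{-1}\sin\tau-\eta}{\cos\tau}=n\int f(\tau)X.\]
Taking $f=1$ and $f=X$, we obtain $\int X=0$ and $\int\abs{\n X}^2=n\int X^2$.
\end{proof}

Now we move $\Si$ to the graphs $\Si_s$ of $\tau-s$, as long as $\abs{\tau-s}<\pi/2$. Put
\[Z=\fr{\cos(\tau-s)}{\cos\tau}=\cos s+\T\sin s,\qquad B=\cos s+\eta u\sin s,\qquad\eta_s=\eta Z-u\sin s.\]
Area and enclosed volume of $\Si_s$ are
\[A(s)=\int_\Si Z^{-n},\qquad V(s)=\int F(\tau-s).\]
By assumption $A\leq\Phi(V)$, with equality at $s=0$. In the smooth case $n\eta_s$ is the mean curvature of $\Si_s$, which motivates the definitions
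\begin{gather*}
M(s)=\int_\Si Z^{-n}\eta_s,\qquad Q(s)=\fr{nV-M}{n-1},\\
E(s)=\int_\Si\Big[\Big(\fr1{n-1}-\eta^2\Big)Z^{2-n}+\fr{n-2}{n-1}BZ^{1-n}\Big].
\end{gather*}
All these functions are smooth in $s$, and a dot denotes $d/ds$.

\begin{lemma}\label{Evol}
We have $\dot Q(0)<0$ and
\begin{align}
\dot Q\sin s&=M\cos s-\eta A,\label{EvQ}\\
\dot E\sin s&=(n-2)\big((A-E)\cos s-\eta M\big),\label{EvE}\\
E&\leq A-\int_\Si Z^{-n}\eta_s^2\leq A-\fr{M^2}{A}.\label{Willmore}
\end{align}
\end{lemma}

\begin{proof}
We use $\dot V=-\int_\Si uZ^{-n-1}$ and
\[\dot Z\sin s=Z\cos s-1,\qquad\dot B\sin s=B\cos s-1,\qquad\dot\eta_s\sin s=\eta_s\cos s-\eta.\]
They give
\begin{align*}
\dot M\sin s&=-(n-1)M\cos s-\eta A+n\int_\Si Z^{-n-1}\eta_s\\
&=-(n-1)(M\cos s-\eta A)+n\dot V\sin s,
\end{align*}
which is \eqref{EvQ}. By \eqref{EvQ} and Lemma \ref{EL},
\[\dot Q(0)=\dot M(0)-\eta\dot A(0)=\int_\Si(\eta\T-u)=-(1-\eta^2)\int_\Si u<0.\]
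In the same way
\[\dot E\sin s=(n-2)\Big(-E\cos s+\int_\Si Z^{-n}(B-\eta^2Z)\Big),\]
and \eqref{EvE} follows from $B-\eta^2Z=\cos s-\eta\eta_s$. Finally, the identities $\T\sin s=Z-\cos s$ and $1-(1+\T^2)\sin^2s=Z(2\cos s-Z)$ show that
\[\int_\Si Z^{-n}(1-\eta_s^2)-E=\fr{n\sin s}{n-1}\int_\Si Z^{1-n}(\eta u-\T)-\sin^2s\int_\Si Z^{-n}(u^2-1-\T^2).\]
This is non-negative by \eqref{EL1} with $\xi=\fr{\sin s}{n-1}Z^{1-n}$. The second inequality in \eqref{Willmore} is Cauchy-Schwarz.
\end{proof}

For $n=2$ the function $E$ is constant, which reflects the conformal invariance of the Willmore energy. In general we compare $E$ with its value on the slice with the same $Q$. Let $G(x)=\int_0^x\cosh^{n-2}t\,dt$ and define functions $r$, $R$ and $\Lambda$ of $s$ by
\[V=\int_0^r\cosh^nx\,dx,\qquad Q=G(R),\qquad\Lambda=E-\cosh^{n-2}R.\]
Since $n\int_0^r\cosh^nx\,dx=\sinh r\cosh^{n-1}r+(n-1)G(r)$, we have
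\begin{equation}\label{M}
\begin{aligned}
M&=\sinh r\cosh^{n-1}r+(n-1)\big(G(r)-G(R)\big)\\
&=\sinh R\cosh^{n-1}R+n\int_R^r\cosh^nx\,dx.
\end{aligned}
\end{equation}
At $s=0$ we have $\eta=\tanh r$, $A=\cosh^nr$, $M=\eta A$ and $E=(1-\eta^2)A$. Thus $R(0)=r(0)$ and $\Lambda(0)=0$.

\begin{lemma}\label{Alg}
Wherever $r>0$, we have $r-R\leq\Lambda_-/(n\tanh r)$.
\end{lemma}

\begin{proof}
Let $t=\tanh r$. From \eqref{Willmore}, $A\leq\cosh^nr$ and \eqref{M} we get
\[E\leq(1+t^2)A-2tM\leq\cosh^{n-2}r-2(n-1)t\big(G(r)-G(R)\big).\]
For either sign of $r-R$,
\[\cosh^{n-2}r-\cosh^{n-2}R=(n-2)\int_R^rG'(x)\tanh x\,dx\leq(n-2)t\big(G(r)-G(R)\big).\]
Hence $\Lambda\leq-nt(G(r)-G(R))$, and the claim follows from $G'\geq1$.
\end{proof}

\begin{prop}\label{Touch}
If $\Phi$ is isoperimetric and equality is attained by a non-constant function, then $\la_1\leq n$.
\end{prop}

\begin{proof}
First let $\eta=0$. Then $V(0)=0$ and $A(0)=1$, and $A-\Phi(V)$ has a maximum at $s=0$. Together with \eqref{EL1} for $\xi(\T)=-\T$ this gives
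\[\int_\Si u^2\leq\int_\Si\big(1+(n+1)\T^2\big)=\fr{\ddot A(0)}{n}\leq\dot V(0)^2=\Big(\int_\Si u\Big)^2.\]
So $u$ is constant and Lemma \ref{Rigid} applies.

Now let $\eta>0$. The function $V$ is strictly decreasing, and by the mirror image of Lemma \ref{Blowup} it has a zero $s_0$. Clearly $0<s_0<\max\tau<\pi/2$. Write $m=M/A$ and $h=\tanh R$. Lemma \ref{Evol} gives $\dot E\geq(n-2)m\dot Q$ on $(0,s_0]$, that is
\begin{equation}\label{EvL}
\dot\Lambda\geq(n-2)(m-h)\dot Q.
\end{equation}
Let $s_1\in[0,s_0]$ be maximal such that $\Lambda\geq0$ and $\dot Q\leq0$ on $[0,s_1]$, and suppose that $s_1<s_0$. At $s_1$ we have $E\geq1$ and, by Lemma \ref{Alg}, $R\geq r>0$. Near $s_1$, Lemma \ref{Alg} and \eqref{M} give
\[M\leq\sinh R\cosh^{n-1}R+C\Lambda_-.\]
As $0<E\leq A(1-m^2)$, we have $\abs m<1$ there, and either $m\leq0<h$ or
\[\fr{m}{1-m^2}\leq\fr ME\leq\fr{h}{1-h^2}+C\Lambda_-.\]
In both cases $m\leq h+C\Lambda_-$. In particular $m(s_1)\leq h(s_1)\leq h(0)=\eta$. Hence $\dot Q(s_1)<0$, by \eqref{EvQ} if $s_1>0$ and by the first claim of Lemma \ref{Evol} if $s_1=0$. So \eqref{EvL} yields $\dot\Lambda\geq-C\Lambda_-$ slightly beyond $s_1$, and $\Lambda$ stays non-negative by Gronwall's lemma. This contradicts the maximality of $s_1$.

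Thus $\Lambda(s_0)\geq0$. Since $A(s_0)\leq\Phi(0)=1$, inequality \eqref{Willmore} gives
\[1\leq E(s_0)\leq1-\int_\Si Z^{-n}\eta_{s_0}^2.\]
Therefore $\eta_{s_0}=0$, that is $u=\eta\T+\eta\cot s_0$, and Lemma \ref{Rigid} applies again.
\end{proof}

\section{A priori estimates}\label{Est}

For $K>0$ and $\tau\colon\cS_0\to(-\pi/2,\pi/2)$ with $\abs{\n\tau}^2\leq K$ let
\[A_K(\tau)=\int\cos^{-n}\tau\,\sqrt{1-K^{-1}\abs{\n\tau}^2}.\]
This is the area for the profile $\Phi$ and the fibre metric $K\hat g$. Fix $0<K_1<\cK$, and let $\cC$ be the set of all such pairs $(K,\tau)$ for which $K\leq K_1$, $\tau$ is not constant and $A_K(\tau)\geq\Phi(\int F(\tau))$.

\begin{lemma}\label{Compact}
The set $\cC$ is compact in $\bbR\times C^0(\cS_0)$.
\end{lemma}

\begin{proof}
Let $(K,\tau)\in\cC$ and $w=F(\tau)$. From $\sqrt{1-x}\leq1-x/2$ we get
\begin{equation}\label{Reverse}
\int\Phi''(w)\abs{\n w}^2\leq2nK\int D_\Phi(w,\bar w).
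\end{equation}
By Lemma \ref{Fibre}, $\osc\tau\leq\ell:=\pi\sqrt{K_1/\cK}<\pi$.

We first bound $\bar w$. By symmetry suppose that $\bar w\geq W:=F(\ell/2)$, so that $w\geq-W$. Choose $c$ with $\Phi(-W)=n(c-W)$ and put $\psi(x)=n^{-2/n}\Psi(x+c)$. Since $\Phi'$ increases to $n$, we have $\psi''\leq\Phi''$ on $[-W,\infty)$ and $\Phi''/\psi''\to1$ at infinity. Fix $\e>0$ with $(1+2\e)K_1<\cK$, and $L>0$ with $\Phi''\leq(1+\e)\psi''$ on $[L,\infty)$. Suppose $\bar w>L$. For $x\geq L$ we have $D_\Phi(x,\bar w)\leq(1+\e)D_\psi(x,\bar w)$, and for $-W\leq x\leq L$ we have
\[D_\Phi(x,\bar w)\leq n(L+W)^2+(1+\e)D_\psi(x,\bar w),\qquad D_\psi(x,\bar w)\geq\int_L^{\bar w}(t-L)\psi''(t)\,dt.\]
The last integral diverges as $\bar w\to\infty$, because $n\geq2$. So for large $\bar w$ we obtain $D_\Phi(w,\bar w)\leq(1+2\e)D_\psi(w,\bar w)$, and then \eqref{Reverse} contradicts \eqref{Sob2} for $w+c$.

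Thus $\bar w$ is bounded on $\cC$. By Lemma \ref{Blowup} and $\osc\tau\leq\ell$, all $\tau$ take values in one compact subinterval of $(-\pi/2,\pi/2)$. Next, \eqref{Reverse} and the Poincar\'e inequality give
\[n\cK\min_{\cS_0}\Phi''(w)\leq\la_1\min_{\cS_0}\Phi''(w)\leq nK\max_{\cS_0}\Phi''(w).\]
Since $K\leq K_1<\cK$, both $K$ and $\osc\tau$ have positive lower bounds on $\cC$. By the Arzel\`a-Ascoli theorem every sequence in $\cC$ subconverges to a pair $(K,\tau)$ with $K>0$ and $\tau$ non-constant. The gradients converge weakly in $L^2$, and the area is upper semicontinuous because $\sqrt{1-\abs{\,\cdot\,}^2}$ is concave. Hence the limit lies in $\cC$.
\end{proof}

\begin{cor}\label{dS}
If $\cK\geq1$, then $\Phi$ is isoperimetric.
\end{cor}

\begin{proof}
Suppose $\cC\neq\emptyset$ and choose $(K,\tau)\in\cC$ with minimal $K$. If $\sigma\colon\cS_0\to(-\pi/2,\pi/2)$ satisfies $\abs{\n\sigma}^2\leq K$, then $(\be^2K,\be\sigma)\notin\cC$ for $0<\be<1$, and $\be\to1$ gives $A_K(\sigma)\leq\Phi(\int F(\sigma))$. So $\Phi$ is isoperimetric for the metric $K\hat g$, with equality at $\tau$. Proposition \ref{Touch} gives $\la_1\leq nK<n\cK$, contrary to Lemma \ref{Fibre}.

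Hence $\cC$ is empty for every $K_1<\cK$. If $\abs{\n\sigma}\leq1$, it follows that $A_{\be^2}(\be\sigma)\leq\Phi(\int F(\be\sigma))$ for $0<\be<1$, and we let $\be\to1$.
\end{proof}

\section{Comparison of warping factors}\label{Comp}

An \emph{arc} is a positive solution of $\psi''=n\psi^{-1-2/n}$ on $\bbR$, that is, a function
\[\psi(x)=\al^{-n}\Phi\big(\al^{n+1}(x-c)\big).\]
We call $\al>0$ its \emph{amplitude} and $c$ its \emph{centre}. Arcs are strictly convex and satisfy
\begin{equation}\label{Arc}
\al^2=\fr{\psi'^2}{n^2}+\psi^{-2/n},\qquad(\psi^2)''=2n^2\al^2-2n(n-1)\psi^{-2/n}.
\end{equation}
In conformal time an arc is a translate of $y=\al\cos\tau$.

A \emph{polygon} with corners $k_1<\dots<k_m$ is a continuous function $\phi$ on $\bbR$ which agrees with an arc $\phi_i$ on $(k_i,k_{i+1})$ for $0\leq i\leq m$ and satisfies $\phi_{i-1}'(k_i)>\phi_i'(k_i)$ for $1\leq i\leq m$. Here $k_0=-\infty$ and $k_{m+1}=\infty$. The amplitude of $\phi_i$ is denoted by $\al_i$. By \eqref{y}, for a polygon $y''+y$ is a sum of positive point masses. We will show that polygons inherit the isoperimetric inequality from $\Phi$.

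\begin{lemma}\label{Cross}
Let $k_i$ be a corner of a polygon. If $\al_{i-1}\geq\al_i$, then $\phi_{i-1}>\phi_i$ on $(k_i,\infty)$. If $\al_i\geq\al_{i-1}$, then $\phi_i>\phi_{i-1}$ on $(-\infty,k_i)$.
\end{lemma}

\begin{proof}
The function $\phi_{i-1}^2-\phi_i^2$ vanishes at $k_i$ with positive derivative. In the first case it is convex as long as it is positive, by \eqref{Arc}. The second case is the mirror image.
\end{proof}

The next lemma replaces a part of a graph by a new part with prescribed volume and a definite amount of area.

\begin{lemma}\label{Fill}
Let $p>0$ and $\e=\min(\fr52p^2,\fr3{10})$. Let $\phi$ be a polygon and $\psi$ an arc with
\[\phi(0)=\psi(0)=1,\qquad\phi'(0+)\leq-np,\qquad\psi'(0)>0.\]
Let $w$ be admissible for $\phi$ and $0\leq V\leq\int w_+$. Then there is a function $\tilde w\geq0$ which is admissible for $\psi$, vanishes on $\{w\leq0\}$ and satisfies $\int\tilde w=V$, such that the set $\{w>0\}$ contributes at least $V\sqrt{\psi'(0)^2+n\e}$ to $\cA_\psi(\tilde w)$.
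\end{lemma}

\begin{proof}
Put $\ka=\sqrt{1-\e}$ and $\chi(x)=\Phi(\ka x)\geq1$. The function $\psi^2-\chi^2$ vanishes at $0$ with positive derivative. As long as it is positive, \eqref{Arc} gives
\[(\psi^2-\chi^2)''\geq2\psi'(0)^2+\e\big(2n^2-2n(n-1)\chi^{-2/n}\big)\geq2\psi'(0)^2+2n\e.\]
Therefore
\begin{equation}\label{Gap}
\psi(x)^2-\chi(x)^2\geq(\psi'(0)^2+n\e)\,x^2\qquad\text{for }x\geq0.
\end{equation}

Next we note that
\[\fr\pi2\Big(\fr1\ka-1\Big)\leq\theta:=\arctan p.\]
Indeed, for $p^2=3/25$ the left side is less than $0.31$ and the right side is greater than $0.33$. For larger $p$ the left side is constant. For smaller $p$ it is convex in $p$, the right side is concave, and both vanish at $p=0$.

Let $\tau(x)$ be the conformal time of $\phi$ with $\tau(0)=0$. For $0\leq\tau<\pi/(2\ka)$ in the domain of $y$ we then have
\[y(\tau)\geq\cos\tau+p\sin\tau\geq\cos\ka\tau.\]
The first inequality holds since $y''+y\geq0$, $y'(0+)\geq p$ and $\tau<\pi$. For the second, the middle term is at least $1$ if $\tau\leq\theta$. Otherwise it is at least $\cos(\tau-\theta)$, and $0\leq\tau-\theta\leq\ka\tau$.

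For $x\geq0$ define $T(x)=\ka^{-1}F(\ka\tau(x))$ if $\ka\tau(x)<\pi/2$, and $T(x)=\infty$ otherwise. Where $T$ is finite,
\[T'=\Big(\fr{y(\tau)}{\cos\ka\tau}\Big)^{n+1}=\Big(\fr{\chi(T)}{\phi}\Big)^{1+1/n}\geq1.\]
So $T(x)\geq x$, and there is $L\in[0,\max w_+]$ such that $\tilde w=\min(T(w_+),L)$ has integral $V$. This function is Lipschitz with $\abs{\n\tilde w}\leq\chi(\tilde w)^{1+1/n}$. As $\chi\leq\psi$ on $[0,\infty)$, it is admissible for $\psi$ and its area integrand is at least $\sqrt{\psi(\tilde w)^2-\chi(\tilde w)^2}$. Now use \eqref{Gap}.
\end{proof}

For the rest of this section assume that $\Phi$, and hence every arc, is isoperimetric. A \emph{counterexample} is a polygon $\phi$ together with an admissible $w$ such that $\cA_\phi(w)>\phi(\bar w)$. It is \emph{minimal} if its number of corners $m\geq1$ is the smallest among all counterexamples.

\begin{lemma}\label{Shape}
A minimal counterexample has the following properties.
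\begin{enumerate}[(i)]
\item There is $j$ with $k_j<\bar w<k_{j+1}$ and $\al_0>\dots>\al_j<\dots<\al_m$.
\item If $j<m$, then $\max w>k_m$. If $j>0$, then $\min w<k_1$.
\item If $j<m$ and $\phi'(\bar w)\geq0$, then $\phi_{m-1}'(k_m)>\phi'(\bar w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By minimality there is no polygon $\tilde\phi\geq\phi$ with fewer corners and $\tilde\phi(\bar w)=\phi(\bar w)$. Hence, for $1\leq i<l\leq m$, it is impossible that
\begin{equation}\label{Cut}
\bar w\notin(k_i,k_l),\qquad\phi_{i-1}\geq\phi\ \text{ on }[k_i,k_l],\qquad\phi_l>\phi\ \text{ on }[k_i,k_l).
\end{equation}
Otherwise $\phi_{i-1}-\phi_l$ has a first zero in $(k_i,k_l]$. Its derivative there is positive, since distinct arcs are never tangent. Passing directly from $\phi_{i-1}$ to $\phi_l$ at this zero produces such a $\tilde\phi$.

(i) Suppose $\al_i$ is not larger than the neighbouring amplitudes. We claim that $\bar w\in(k_i,k_{i+1})$. If not, and $0<i<m$, then Lemma \ref{Cross} gives \eqref{Cut} with $l=i+1$. If $i\in\{0,m\}$, the same lemma allows us to replace $\phi_i$ by the continuation of its neighbour. This proves the claim. So there is exactly one such index $j$, and (i) follows.

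(ii) Otherwise the corner in question could be deleted.

(iii) Choose $i>j$ such that $\phi(k_i)$ is maximal. Since $\phi$ increases strictly on $[\bar w,k_{j+1}]$ and arcs are convex, we have $\phi(\bar w)<\phi(k_i)$ and $\phi\leq\phi(k_i)$ on $[\bar w,k_m]$. Thus $\phi_{i-1}'(k_i)\geq0$, and so $\phi_{i-1}\geq\phi(k_i)\geq\phi$ on $[k_i,k_m]$. By (i) and Lemma \ref{Cross}, $\phi_m>\phi$ on $[k_i,k_m)$. As \eqref{Cut} is impossible, $i=m$. The claim now follows from $\al_{m-1}\geq\al_j$ and the first identity in \eqref{Arc}.
\end{proof}

Let $V_+=\int(w-k_m)_+$, and let $A_+$ be the contribution of $\{w>k_m\}$ to $\cA_\phi(w)$.

\begin{lemma}\label{Balanced}
If there is a counterexample, then there is a minimal one with $j<m$ and
\begin{equation}\label{KKT}
nA_+\leq(n+1)\phi'(\bar w)V_+,
\end{equation}
and such that $j=0$ if $\phi'(\bar w)>0$.
\end{lemma}

\begin{proof}
Write a minimal counterexample in conformal time, with trigonometric pieces $y_i$ and corners $\theta_i$. We keep the function $\tau$ on $\cS_0$ fixed and vary $y$. If $j<m$, replace $y$ to the right of $\theta_m$ by
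\[\max(y_{m-1},\be y_m),\qquad\al_{m-1}/\al_m\leq\be\leq1.\]
Between $\theta_m$ and the next zero of $y_m$, the quotient $y_{m-1}/y_m$ decreases strictly from $1$ to $-\infty$. So the result is again a polygon with $m$ corners, and its last amplitude is $\be\al_m$. If $j>0$, do the same at the left end with an independent parameter.

Maximize $\cA_\phi(w)-\phi(\bar w)$ over this compact family. The maximizer is a minimal counterexample. By Lemma \ref{Shape}(i) its neighbouring amplitudes are distinct. Hence no parameter is at its lower bound, and $j$ has not changed.

If $j<m$, we may therefore replace $\be$ by $(1-\delta)\be$. This changes $y$ by $O(\delta)$, and at each point beyond the last corner it multiplies $y$ by $1-\delta$ once $\delta$ is small. By dominated convergence, the right derivatives of $\cA_\phi(w)$ and $\bar w$ at $\delta=0$ are $nA_+$ and $(n+1)V_+$, while $\phi$ is unchanged near $\bar w$. This gives \eqref{KKT}, and in particular $\phi'(\bar w)\geq0$, because $V_+>0$. In the same way, $j>0$ implies $\phi'(\bar w)\leq0$. Since $m\geq1$, we can arrange $j<m$ by a reflection.
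\end{proof}

\begin{prop}\label{Polygon}
If $\Phi$ is isoperimetric, then so is every polygon.
\end{prop}

\begin{proof}
Suppose not, and take the counterexample of Lemma \ref{Balanced}. By a translation and \eqref{Scaling} we arrange $k_m=0$ and $\phi(0)=1$. Write $V=V_+>0$ and
\[\phi'(\bar w)=n\eta,\qquad\phi'(0-)=np,\qquad\phi'(0+)=-nq.\]
Then $\al_{m-1}^2=1+p^2$, $\al_m^2=1+q^2$ and $q>-p$. So \eqref{KKT} and Lemma \ref{Shape} give $0\leq\eta<p<q$. With $\e$ as in Lemma \ref{Fill} put
\[\la=\sqrt{n^2p^2+n\e},\qquad\la'=\sqrt{n^2q^2+n\e}.\]
Let $\phi^*$ be the polygon obtained from $\phi$ by continuing $\phi_{m-1}$ beyond $0$. By minimality it is isoperimetric. We make three comparisons.

First, apply Lemma \ref{Fill} with $\psi=\phi_{m-1}$. The function $\tilde w-w_-$ is admissible for $\phi^*$ and has mean $\bar w<0$. Hence $\cA_\phi(w)-A_++\la V\leq\phi(\bar w)$, so that $A_+>\la V$. With \eqref{KKT} we get
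\begin{equation}\label{C1}
\la<(n+1)\eta<(n+1)p.
\end{equation}
In particular $\eta>0$ and $j=0$.

Second, apply Lemma \ref{Fill} to $\phi(-\,\cdot\,)$, $\phi_m(-\,\cdot\,)$ and $-w$, noting that $\int w_-\geq V$. This yields a function $w_+-\tilde w$ of mean zero which is admissible for $\phi_m$. Hence $A_++\la'V\leq1$ and
\begin{equation}\label{C2}
(\la+\la')V<1.
\end{equation}

Third, we have $\cA_\phi(w)=\cA_{\phi^*}(-w_-)+\cA_{\phi_m}(w_+)-1$, and both terms obey the isoperimetric inequality. Hence
\begin{equation}\label{C3}
\phi_0(\bar w-V)-\phi_0(\bar w)>1-\phi_m(V).
\end{equation}

It remains to show that these three inequalities are incompatible. Let $c_0<\bar w$ and $c>0$ be the centres of $\phi_0$ and $\phi_m$. On $[0,c]$ we have $\phi_m\leq1$, so $(\phi_m^2)''\leq2n(1+nq^2)$ by \eqref{Arc}. As $(\phi_m^2)'(0)=-2nq$, this gives
\begin{equation}\label{Centre}
c\geq\fr{q}{1+nq^2}.
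\end{equation}
If $V\leq c$, then convexity and $\al_0<\al_m$ imply
\begin{align*}
\phi_0(\bar w-V)-\phi_0(\bar w)&\leq\phi_0(c_0-V)-\phi_0(c_0)=\int_0^V\al_0\Phi'(\al_0^{n+1}t)\,dt\\
&\leq\phi_m(c-V)-\phi_m(c)\leq1-\phi_m(V),
\end{align*}
contrary to \eqref{C3}. So $V>c$. Since $V<1/(n(p+q))$ by \eqref{C2}, we infer from \eqref{Centre} that $npq<1$.

On the other hand \eqref{C1} gives $n\e<(2n+1)p^2\leq\fr52np^2$. Thus $\e=3/10$ and $p^2>3/25$. Consequently
\[x:=np^2\in\Big(\fr6{25},1\Big),\qquad\la^2=n\Big(x+\fr3{10}\Big)>1,\qquad q>\fr13.\]
Since $\la'>\la>1$ and $\la'>nq$, we have $2q(\la+\la')>3q+nq^2>1+nq^2$. By \eqref{C2} and \eqref{Centre}, $V<2c$ and so $\phi_m(V)<1$. Hence the left side of \eqref{C3} is positive. Because
\[\phi_0''\leq n\al_0^{n+2}\leq n(1+p^2)^n\leq ne^x,\]
Taylor's formula then forces $V>2\eta e^{-x}$. With \eqref{C2} and \eqref{C1} we arrive at
\[e^x>4\la\eta>\fr{4\la^2}{n+1}\geq\fr83\Big(x+\fr3{10}\Big).\]
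This is false at $x=6/25$, where $e^x<1.28<1.44$, and at $x=1$, where $e<52/15$. By convexity it is false in between, and we have reached a contradiction.
\end{proof}

\section{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\rho$ is not constant. Suppose first that $K=\cK=1$. By \eqref{y} we have $y''+y\geq0$ on the compact interval $\tau(\cS_0)$. Divide this interval into pieces of length less than $\pi$, and on each piece let $z$ solve $z''+z=0$ with the boundary values of $y$. Sturm comparison gives $z\geq y$, so $z'$ can only jump upwards at the division points. After the two outer pieces are continued to their zeros, $z$ describes a polygon. It is isoperimetric by Corollary \ref{dS} and Proposition \ref{Polygon}. As the mesh tends to zero, $z\to y$ uniformly on $\tau(\cS_0)$, and \eqref{Iso} follows.

Now let $0<K\leq\cK$, and let $\{r=R\}$ be the slice which encloses the same volume as $\Si$. The previous case applies to the fibre metric $\cK\hat g$ and the warping factor $\vt/\sqrt K$. In that spacetime $\rho$ still defines an achronal graph, and $R$ is unchanged. With $\gamma=K/\cK$ and $\sigma=\abs{\n\rho}_{\hat g}^2/\vt^2(\rho)\in[0,1]$ we obtain
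\[\int\vt^n(\rho)\sqrt{1-\gamma\sigma}\leq\vt^n(R).\]
Since $\sqrt{1-\gamma\sigma}-\sqrt{1-\sigma}\geq\fr12(1-\gamma)\sigma$, this proves \eqref{Main}. The case $K=0$ follows by letting $K\to0$, and (i) is immediate from \eqref{Main}.

To prove (ii), replace $(\hat g,\vt)$ by $(K\hat g,\vt/\sqrt K)$. This changes neither the spacetime, nor $K/\cK$, nor the integral in \eqref{Main}. So we may assume that $K=1$ and that the profile is $\Phi$. Let $f$ be smooth, positive and non-constant, and consider $w=Lf$ as $L\to\infty$. Then $\abs{\n\tau}=O(L^{-1/n})$, so these graphs are spacelike for large $L$, and
\[\Phi(\bar w)-\cA_\Phi(w)=\fr{1+o(1)}{2}\,I-\int D_\Phi(w,\bar w),\]
where
\[I=\int\vt^{n-2}(\rho)\abs{\n\rho}^2=\fr1n\int\Phi''(w)\abs{\n w}^2.\]
As $\Phi''/\Psi''$ has a positive limit at infinity,
\[\fr{\Phi(\bar w)-\cA_\Phi(w)}{I}\to\fr12-\fr{n\int D_\Psi(f,\bar f)}{\int\Psi''(f)\abs{\n f}^2}.\]
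Since $\cK$ is the best constant in \eqref{Sob2}, the infimum of the right hand side over $f$ is $\fr12(1-1/\cK)$. This is the constant in \eqref{Main} if $\cK\geq1$, and it is negative if $\cK<1$.
\end{proof}

\end{document}
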